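\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\co}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\n}{\operatorname{N}}
\newcommand{\tr}{\operatorname{Tr}}

\begin{document}

\title[Relative regulators of quadratic extensions]
{A stretched exponential lower bound for the relative regulator
of quadratic extensions}
\author{Claude}
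\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinitely many number fields $F$ in which every system of
fundamental units contains a unit of logarithmic height at least
$\exp(c_0(\log\Delta_F)^{1/6})$, where $\Delta_F$ is the absolute
discriminant. The fields have growing degree, and are quadratic extensions
$k(\sqrt{-1})/k$ of relative unit rank one. They come from points on an
explicit family of plane curves. For almost all members of the family we
determine the fundamental relative unit up to a square root.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}

Let $k$ be a number field with exactly one complex place and at least one
real place, and let $F=k(i)$, where $i=\sqrt{-1}$. We write $\Delta_F$ for
the absolute value of the discriminant of $F$, and $\hgt$ for the absolute
logarithmic Weil height. By Dirichlet's theorem the group
\[
U_{F/k}=\{\eta\in\co_F^\times\mid \n_{F/k}(\eta)=1\}
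\]
has rank one, like the unit group of a real quadratic field. Let
$\varepsilon$ generate it modulo torsion. We define the relative regulator
by
\[
R_{F/k}=2\,\bigl|\log|\varepsilon|\bigr|,
\]
using any embedding $F\to\C$ which is not real on $k$. We ask how large
$R_{F/k}$ can be proved to be in terms of $\Delta_F$. Our main result is
as follows.

\begin{thm}[Theorem \ref{maintheorem}]\label{introtheorem}
There are a constant $c_0>0$ and infinitely many fields $F=k(i)$ as above
for which
\[
R_{F/k}\geq\exp\bigl(c_0(\log\Delta_F)^{1/6}\bigr),
\]
and for which every system of fundamental units of $F$ contains a unit
$\eta$ with
\[
\hgt(\eta)\geq\exp\bigl(c_0(\log\Delta_F)^{1/6}\bigr).
\]
\end{thm}

The height is logarithmic, so this is a bound for the number of digits of
$\eta$. Consequently, any algorithm which is given a number field and
writes out its fundamental units on the power basis needs, in the worst
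case, time exponential in a power of the length of the input
(Corollary \ref{length}).

The product of the class number and the regulator is well understood. For
the quadratic extensions of a number field its mean value was found by
Datskovsky \cite{dats}, and its mean square by Taniguchi \cite{tani}.
These theorems do not say how the product is shared between the factors. In
fixed degree, Siegel \cite{siegel} showed that there are fundamental units
of height at most $\Delta_F^{1/2+o(1)}$. For real quadratic fields this is
expected to be the usual size, and for this reason algorithms store units
as power products; see Lenstra \cite{lena,lenb}. In contrast, the lower
bounds for heights of fundamental units which we have found in the
literature are all polynomial in $\log\Delta_F$. Yamamoto \cite{yama}
constructed infinitely many real quadratic fields with regulator
$\gg(\log\Delta_F)^3$. Recently Diao \cite{diao} proved that, for almost
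all $D$, the logarithm of the fundamental solution of $x^2-Dy^2=1$ is
$\gg(\log D)^{3/2}(\log\log D)^{-1/2}$. It is essential here to work with
the full ring of integers, since large units are easily found in orders of
large conductor.

We deduce Theorem \ref{introtheorem} from a statement on an explicit
family. Let $m$ be a large integer, $d=2m(m+2)$ and $\kappa=d-m(m-1)/2$.
For $c=(c_1,\dots,c_m)\in\Z[i]^m$ put
\begin{equation}\label{gdef}
g_j=x-\tfrac i2-t^j-c_jt^{m+1},\qquad
g_j'=x+\tfrac i2-t^j-\bar c_jt^{m+1}.
\end{equation}
In Sections \ref{sec:mat} and \ref{sec:fam} we attach to $m$ an integer
$N\geq2^m$, a vector $v\in\Z^m$, a fixed power $T$ of $N$, a monic
polynomial $\Phi\in\Z[t]$ of degree $d$, and a box $\cC\subset\Z[i]^m$. We
consider the equations
\begin{equation}\label{system}
\prod_{j=1}^mg_jg_j'=t^d,\qquad \Phi(t)\,g_mg_m'=t^{\kappa-1},
\qquad t\neq0,
\end{equation}
which have rational coefficients, and the function
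\begin{equation}\label{gammadef}
\gamma=\prod_{j=1}^m(g_j/g_j')^{v_j}.
\end{equation}

\begin{thm}[Propositions \ref{field}, \ref{disc} and Theorem \ref{index}]
\label{introfamily}
For each $c\in\cC$, the system \eqref{system} has exactly two non-real
solutions. Let $P_0$ be one of them, $k=\Q(P_0)$ and $F=k(i)$. Then
$\gamma(P_0)\in U_{F/k}$ and $\log\Delta_F\ll m^5\log N$. Outside a
proportion $O(1/N)$ of $\cC$, the unit $\gamma(P_0)$ generates a subgroup
of index $u\leq2$ in $U_{F/k}$ modulo torsion, and
\[
R_{F/k}=\Bigl(\frac2u+o(1)\Bigr)Nd\log T\qquad(m\to\infty).
\]
\end{thm}

The proof has three parts. The first equation of \eqref{system} defines a
curve with $m$ conjugate pairs of points over $t=0$. The divisors of the
$g_j/g_j'$ are supported on these points, and the multiplicities form a
matrix with entries at most $d$. Eliminating all pairs but the last
requires exponentially large exponents, and yields $\gamma$. The second
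equation cuts out points which stay away from the last pair at every finite
place, so that $\gamma$ takes unit values. At infinity two of these points
are close to the last pair and all others are real. Hence the relative unit
rank is one and $\gamma(P_0)$ is very large or very small. Finally, a large
unit could be a high power of a small one, and we exclude this by a sieve
on $c$.

Several ingredients have precedents. Equations $\prod(x-a_j)=b$ were used
to construct units by Ankeny, Brauer and Chowla \cite{abc}, and with $b$ a
perfect power to construct ideal classes by Azuhata and Ichimura
\cite{azic}. Elimination among a few explicit relations is the basis of
Yamamoto's work, and of Lepr\'evost's torsion points of order quadratic in
the genus \cite{lepr}. The task here is to obtain $m$ relations together
with unit rank one, while keeping $\log\Delta_F$ polynomial in $m$. We do
not reach a power of $\Delta_F$, and we prove nothing about fields of fixed
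degree; see Remark \ref{limits}.

The paper is arranged as follows. Section \ref{sec:not} fixes the notation
and states two known theorems. In Section \ref{sec:mat} we study the matrix
of multiplicities, and in Section \ref{sec:fam} we define the family and
count the solutions of \eqref{system}. Sections \ref{sec:fin} and
\ref{sec:inf} treat the finite and the infinite places. In Section
\ref{sec:dis} we bound the discriminant. The sieve is carried out in
Section \ref{sec:sie}, and the main theorem is proved in Section
\ref{sec:mai}.

\section{Notation}\label{sec:not}

Implied constants are absolute. The integer $m$ is always assumed to be
sufficiently large, and $o(1)$ refers to $m\to\infty$, uniformly in all
other parameters. We put
\[
d=2m(m+2),\qquad \kappa=d-\frac{m(m-1)}2,\qquad n=2md+2,\qquad W=8n^2.
\]
Since $\varphi(w)\geq\sqrt{w/2}$, a root of unity in a field of degree at
most $2n$ has order at most $W$. The standard basis of $\Z^m$ is
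$e_1,\dots,e_m$, and $\mathbf 1=e_1+\dots+e_m$. Valuations are
non-archimedean, real valued and written additively. The prime in $g_j'$
does not denote a derivative.

Let $F/k$ and $\varepsilon$ be as in Section \ref{sec:int}. An embedding
of $F$ which is real on $k$ sends $\varepsilon$ to the unit circle. The
other four give the absolute values $|\varepsilon|$ and
$|\varepsilon|^{-1}$ twice each. Hence
\begin{equation}\label{regheight}
R_{F/k}=[F:\Q]\hgt(\varepsilon).
\end{equation}
Dobrowolski's theorem \cite{dobr} implies that $D\hgt(\alpha)\gg1/D$ for
every non-zero algebraic integer $\alpha$ of degree $D$ which is not a root
of unity. Therefore
\begin{equation}\label{lehmer}
R_{F/k}\gg1/[F:\Q].
\end{equation}

We use Linnik's theorem in the form of \cite[Corollary 18.8]{iwko}: there
is a constant $L$ such that $\psi(y;r,1)\gg y/(\varphi(r)\sqrt r)$ for all
large $r$ and all $y\geq r^L$. We can therefore fix an integer $A\geq1$
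with the following property.
\begin{enumerate}
\item[(L)] If $N$ is large and $N\leq r\leq N^4$, there are at least $N^5$
primes $q\leq N^A$ with $q\equiv1\pmod r$.
\end{enumerate}

\section{The matrix of multiplicities}\label{sec:mat}

In this section we choose the exponents in \eqref{gammadef}.

\begin{defn}
Let $M$ be the symmetric $m\times m$ matrix with
\[
M_{lj}=\min(l,j)\quad(l\neq j),\qquad
M_{ll}=d-\sum_{j\neq l}\min(l,j).
\]
\end{defn}

Thus $M\mathbf 1=d\mathbf 1$, and the last row of $M$ is
$(1,2,\dots,m-1,\kappa)$.

\begin{lem}\label{eigen}
Put $w_r=re_{m-r}-\sum_{j>m-r}e_j$ for $1\leq r<m$, and $w_m=-\mathbf 1$.
Then $Mw_r=\mu_rw_r$ for $1\leq r\leq m$, where
\[
\mu_r=d-\frac{m(m+1)}2+\frac{r(r+1)}2 .
\]
In particular, all eigenvalues of $M$ lie between $3m^2/2$ and $d$.
\end{lem}

\begin{proof}
For $1\leq s\leq m$ define $L_s$ by $(L_sz)_l=\sum_{j\geq s}(z_l-z_j)$ if
$l\geq s$, and $(L_sz)_l=0$ otherwise. Then $M=dI-\sum_sL_s$. If
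$s\leq m-r$, the vector $w_r$ is supported on $\{s,\dots,m\}$ and has sum
zero, so $L_sw_r=(m-s+1)w_r$. If $s>m-r$, it is constant on
$\{s,\dots,m\}$, so $L_sw_r=0$. Summing over $s$ gives the formula. The
$\mu_r$ are distinct, so they are all the eigenvalues.
\end{proof}

\begin{defn}
Let $v\in\Z^m$ be the primitive vector, and $N$ the positive integer, such
that $Mv=Ne_m$.
\end{defn}

\begin{prop}\label{Nlarge}
We have $2^m\leq N\leq d^m$ and $\sum_j|v_j|\leq N$.
\end{prop}

\begin{proof}
By Cramer's rule $N$ divides $\det M\leq d^m$. By Lemma \ref{eigen} the
Euclidean length of $v$ is at most $2N/(3m^2)$, which gives the last
assertion.

The last coordinate of $w_r$ is $-1$. Pairing $Mv=Ne_m$ with $w_r$, we
find $\mu_r\langle v,w_r\rangle=-N$. So every $\mu_r$ divides $N$. To
bound a common multiple from below we use partial fractions, as in Farhi
\cite{farhi}:
\[
\frac1{\mu_1\cdots\mu_m}
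=\sum_{r=1}^m\frac1{\mu_r\prod_{s\neq r}(\mu_s-\mu_r)}.
\]
Since $2(\mu_s-\mu_r)=(s-r)(s+r+1)$, the product over $s\neq r$ divides
\[
(r-1)!\,(m-r)!\,\frac{(m+r+1)!}{(r+1)!}.
\]
This divides $(m-r)!\,(m+r+1)!$, and hence $(2m+1)!$. Thus
$N(2m+1)!/(\mu_1\cdots\mu_m)$ is a positive integer. By Stirling's formula,
\[
N\geq\frac{(3m^2/2)^m}{(2m+1)!}=\Bigl(\frac{3\exp(2)}8+o(1)\Bigr)^m\geq2^m.
\qedhere
\]
\end{proof}

We shall often use that $N$ exceeds any fixed power of $m$.

\section{The family of equations}\label{sec:fam}

We now define $\Phi$ and $\cC$, and count the solutions of
\eqref{system}. For $1\leq j\leq m$ let
\[
z_j=2^{1/(2m)}\exp\Bigl(\frac{(2j-1)\pi i}{2m}\Bigr),\qquad
\alpha_j=z_j+z_j^{-1}.
\]

\begin{defn}
We put $B=N^{2A+9}$, $T=NB$ and
\[
\Phi(t)=\prod_{s=1}^d(t-T-2sB).
\]
Let $\cC$ be the set of $c\in\Z[i]^m$ such that, for every $j$, the real
and imaginary parts of $c_j-T\alpha_j$ lie in $[0,B)$.
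\end{defn}

So $\cC$ is a product of $2m$ intervals of $B$ consecutive integers. For
$c\in\Z[i]^m$, with $g_j,g_j'$ as in \eqref{gdef}, we put
\[
G=\prod_{j=1}^mg_jg_j'-t^d,\qquad H=\Phi(t)\,g_mg_m'-t^{\kappa-1}.
\]
Conjugating the coefficients exchanges $g_j$ and $g_j'$. Hence $4^mG$ and
$4H$ are polynomials in $t$ and $2x$ with coefficients in $\Z$. By a
\emph{solution} we mean a common zero $(t,x)$ of $G$ and $H$ with $t\neq0$.
No $g_j$ or $g_j'$ vanishes at a solution, so $\gamma$ is defined there. It
is replaced by its inverse if $i$ is replaced by $-i$.

The next lemma will be applied to function fields and to number fields.

\begin{lem}\label{valuation}
Let $\nu$ be a valuation of a field $K\supset\Q(i)$. Let $t\in K^\times$
and $x\in K$ satisfy $G(t,x)=0$.
\begin{enumerate}[{\rm (1)}]
\item If $\nu(t)\leq0$, then $\nu(g_j)=\nu(g_j')=(m+2)\nu(t)$ for all $j$.
\item If $\nu(t)>0$, there is an index $l$ such that
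\[
\nu(g_j)=M_{lj}\,\nu(t),\qquad\nu(g_j')=0\qquad\text{for all }j,
\]
or such that the same holds with $g_j$ and $g_j'$ exchanged.
\end{enumerate}
\end{lem}

In case (2) we say that $(t,x)$ has \emph{type} $l$ or \emph{type} $l'$,
respectively.

\begin{proof}
The valuations of the $2m$ factors $g_j,g_j'$ have sum $2m(m+2)\nu(t)$. The
difference of any two factors is a polynomial in $t$ over $\Z[i]$ of degree
at most $m+1$.

Let $\nu(t)\leq0$. The differences have valuation at least $(m+1)\nu(t)$.
If some factor has smaller valuation, then all factors have the same
valuation, and (1) follows. If not, the sum is at least $2m(m+1)\nu(t)$.
This forces $\nu(t)=0$, and then all the valuations are zero.

Let $\nu(t)>0$. If one factor had negative valuation, all would. So all
have non-negative valuation, and one has positive valuation. By symmetry
assume it is one of the $g_j$. As $g_j-g_h'\equiv-i\pmod t$, every $g_h'$
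has valuation zero. Choose $l$ with $\nu(g_l)$ maximal. Then
$\nu(g_l)\geq(d/m)\nu(t)>m\nu(t)$. For $j\neq l$, the difference
\[
g_j-g_l=t^l-t^j+(c_l-c_j)t^{m+1}
\]
has valuation $\min(l,j)\nu(t)$, and therefore so does $g_j$. The value of
$\nu(g_l)$ is determined by the sum.
\end{proof}

\begin{prop}\label{count}
For every $c\in\Z[i]^m$, the algebra $\cA=\Q[t^{\pm1},x]/(G,H)$ has
dimension $n$ over $\Q$.
\end{prop}

\begin{proof}
The polynomial $G$ is monic of degree $2m$ in $x$. Let $x_1,\dots,x_{2m}$
be its roots in an algebraic closure of $\Q(t)$. Multiplication by $H$ on
the free $\Q[t^{\pm1}]$-module $\Q[t^{\pm1},x]/(G)$ has determinant
\[
\rho(t)=\prod_sH(t,x_s)\in\Q[t].
\]
It suffices to show that $\rho\neq0$ and $\deg\rho-\ord_{t=0}\rho=n$.

Let $\nu$ extend the valuation $-\deg$ of $\Q(t)$. By Lemma
\ref{valuation} (1), $\nu(H(t,x_s))=-d-2(m+2)$ for all $s$. So $\rho\neq0$
and $\deg\rho=2md+2d$.

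Now let $\nu$ extend $\ord_{t=0}$, and let $n_l$ be the number of $s$ for
which $(t,x_s)$ has type $l$. Evaluating $G$ at the root of $g_j$ gives
$\prod_sg_j(t,x_s)=-t^d$. Hence $\sum_ln_lM_{lj}=d$ for every $j$. As $M$
is symmetric and invertible with $M\mathbf 1=d\mathbf 1$, we get $n_l=1$
for all $l$. Likewise each type $l'$ occurs once. So $\nu(g_mg_m')$ takes
each of the values $1,\dots,m-1,\kappa$ twice. Since $\Phi(0)\neq0$, it
follows that $\nu(H)$ takes each of the values $1,\dots,m-1,\kappa-1$
twice. Therefore $\ord_{t=0}\rho=2d-2$.
\end{proof}

\section{Computation at finite places}\label{sec:fin}

The exponent $\kappa-1$ in $H$ was chosen so that the types $m$ and $m'$ do
not occur at finite places.

\begin{prop}\label{unit}
Let $c\in\Z[i]^m$ and let $(t,x)$ be a solution in $\overline\Q$. Then $t$
and $2x$ are algebraic integers, and $\gamma(t,x)$ is a unit.
\end{prop}

\begin{proof}
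Let $\nu$ be a valuation of $\overline\Q$. If $\nu(t)<0$, then Lemma
\ref{valuation} (1) and $H=0$ give $d+2(m+2)=\kappa-1$, because $\Phi$ is
monic. This is false, so $\nu(t)\geq0$. By the lemma $\nu(g_1)\geq0$, and
hence $\nu(2x)\geq0$.

If $\nu(t)=0$, then $\nu(\gamma)=0$ by Lemma \ref{valuation} (1). Suppose
$\nu(t)>0$, and let the type be $l$ or $l'$. From $H=0$ we get
\[
(\kappa-1)\nu(t)=\nu(\Phi(t))+M_{lm}\nu(t)\geq M_{lm}\nu(t).
\]
Since $M_{mm}=\kappa$, we have $l\neq m$. Thus
$\nu(\gamma)=\pm(Mv)_l\,\nu(t)=0$.
\end{proof}

\section{Computation at infinite places}\label{sec:inf}

In this section and the next, $c$ lies in $\cC$. We locate all complex
solutions.

\begin{lem}\label{real}
There are at least $2md$ real solutions with $T\leq t\leq2T$ and
$|x|\leq2t^{m+2}$.
\end{lem}

\begin{proof}
Let $C$ be the monic polynomial with $C(z+z^{-1})=z^{2m}+z^{-2m}$. Since
$z_j^{2m}=-2$, the $2m$ distinct numbers $\alpha_j,\bar\alpha_j$ are the
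roots of $C+5/2$. Thus, for real $\theta$,
\begin{equation}\label{cheb}
\prod_{j=1}^m|2\cos\theta-\alpha_j|^2=2\cos(2m\theta)+\frac52 .
\end{equation}
Also $|\alpha_j|\leq3$ and
\[
\Im(\alpha_j)\geq\bigl(2^{1/(2m)}-2^{-1/(2m)}\bigr)\sin\frac\pi{2m}
\geq\frac1{2m^2}.
\]

Let $t$ lie in the interval $I=[T,T+(2d+1)B]\subset[T,2T]$, and let
$x=t^{m+2}\xi$ with $\xi$ real. Then $g_j'=\bar g_j$ and
\[
t^{-(m+2)}g_j=\xi-\alpha_j+O(m^2/N)
=(\xi-\alpha_j)\bigl(1+O(m^4/N)\bigr).
\]
In particular $g_mg_m'\geq1$, and
\[
t^{-d}G=(1+o(1))\prod_j|\xi-\alpha_j|^2-1 .
\]
At $\xi=2\cos(s\pi/2m)$ for $s=0,\dots,2m$, the product is alternately
$9/2$ and $1/2$ by \eqref{cheb}. So for each $t\in I$ the polynomial
$G(t,\cdot)$ has $2m$ simple real roots $x_1(t)<\dots<x_{2m}(t)$ in
$[-2t^{m+2},2t^{m+2}]$. They depend continuously on $t$.

At the points $t=T+(2s+1)B$ for $s=0,\dots,d$, the values of $\Phi$
alternate in sign. Since $B\geq T^{9/10}$ and $\kappa\leq4d/5$, they
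satisfy $|\Phi(t)|\geq B^d>t^{\kappa-1}$. Hence $H(t,x_r(t))$ has the sign
of $\Phi(t)$ at these points. For each $r$ it therefore has at least $d$
zeros in $I$.
\end{proof}

\begin{lem}\label{nonreal}
There is a complex solution $P_0=(t_0,x_0)$ with $|t_0|<1$, $|x_0|\leq1$
and
\[
\log|\gamma(P_0)|=-(1+o(1))Nd\log T.
\]
\end{lem}

\begin{proof}
Substitute $x=\frac i2+t^m+c_mt^{m+1}+t^\kappa z$, so that
$g_m=t^\kappa z$. For $j<m$ the quotient $t^{-j}g_j$ is a polynomial in $t$
and $z$. Since $|c_j|\leq4T$, on the polydisc $|t|\leq T^{-2}$, $|z|\leq2$
we have
\[
t^{-j}g_j=-1+O(1/T)\quad(j<m),\qquad g_j'=i+O(1/T)\quad(j\leq m).
\]
Let $V$ be the product of these $2m-1$ polynomials. On the polydisc
$|V|=1+O(m/T)$ and $T^d\leq|\Phi(t)|\leq(2T)^d$. Moreover
\[
G=t^d(zV-1),\qquad H=t^{\kappa-1}\bigl(tz\,\Phi(t)g_m'-1\bigr).
\]
The continuous map
\[
(t,z)\longmapsto\Bigl(\frac V{\Phi(t)g_m'},\ \frac1V\Bigr)
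\]
sends the polydisc into itself. By Brouwer's theorem it has a fixed point.
This gives a solution $P_0$ with $\log|t_0|=-d\log T+O(d)$ and
$|z|=1+O(m/T)$. At $P_0$ we therefore have
\[
\log|g_j/g_j'|=M_{mj}\log|t_0|+O(m/T)\qquad(1\leq j\leq m).
\]
Multiplying by $v_j$ and summing, we obtain
$\log|\gamma(P_0)|=N\log|t_0|+O(Nm/T)$ by Proposition \ref{Nlarge}.
\end{proof}

\begin{defn}
For $c\in\cC$ we put $k=\Q(t_0,x_0)$ and $F=k(i)$.
\end{defn}

\begin{prop}\label{field}
The complex solutions are $P_0$, its complex conjugate, and $2md$ real
solutions as in Lemma \ref{real}. The Jacobian determinant of $(G,H)$
vanishes at none of them. The field $k$ has degree at most $n$, exactly one
complex place and at least one real place. Moreover
$\gamma(P_0)\in U_{F/k}$.
\end{prop}

\begin{proof}
At a real solution $|\gamma|=1$, so $P_0$ is not real. We have thus found
$2md+2=n$ distinct solutions. By Proposition \ref{count} there are no
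others and $\cA$ is reduced, so the Jacobian is non-zero at each of them.

The embeddings of $k$ correspond to the solutions conjugate to $P_0$ over
$\Q$. Hence exactly two of them are non-real. By Proposition \ref{unit},
$t_0$ is a non-zero algebraic integer. As $|t_0|<1$, it has a conjugate
other than $t_0$ and $\bar t_0$, so $k$ has a real place. In particular
$i\notin k$. The non-trivial automorphism of $F/k$ exchanges $g_j(P_0)$ and
$g_j'(P_0)$. So the unit $\gamma(P_0)$ has relative norm $1$.
\end{proof}

\section{The discriminant}\label{sec:dis}

The following lemma is a case of the known inclusion of the K\"ahler
different in the Dedekind different (see \cite[\S10]{kunz}). We include the
short proof.

\begin{lem}\label{different}
Let $\theta=(\theta_1,\theta_2)$ be a pair of algebraic integers generating
a field $K$. Suppose that $f_1,f_2\in\Z[X_1,X_2]$ vanish at $\theta$, and
that their Jacobian determinant $J$ at $\theta$ is not zero. Then
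$\Delta_K\leq|\n_{K/\Q}(J)|$.
\end{lem}

\begin{proof}
Write $f_a(X)-f_a(Y)=\sum_bf_{ab}(X,Y)(X_b-Y_b)$ with integral polynomials
$f_{ab}$, and write
\[
\delta(X,Y)=\det(f_{ab})=\sum_sA_s(X)B_s(Y)
\]
with integral polynomials $A_s,B_s$. Regard $K$ as a subfield of $\C$. We
have $\delta(\theta,\theta)=J$. For any other embedding $\sigma$, the
non-zero vector $\sigma\theta-\theta$ lies in the kernel of
$(f_{ab}(\sigma\theta,\theta))$, so $\delta(\sigma\theta,\theta)=0$. Hence
for $z\in K$,
\[
zJ=\sum_\sigma\sigma(z)\,\delta(\sigma\theta,\theta)
=\sum_s\tr_{K/\Q}\bigl(zA_s(\theta)\bigr)B_s(\theta).
\]
The right side is integral when $z$ lies in the inverse different. So the
different divides $J$, and we take norms.
\end{proof}

\begin{prop}\label{disc}
For every $c\in\cC$ we have $\log\Delta_F\ll m^5\log N$.
\end{prop}

\begin{proof}
By Propositions \ref{unit} and \ref{field}, Lemma \ref{different} applies
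to $\theta=(t_0,2x_0)$ and the polynomials $4^mG$, $4H$. Every complex
solution has $|t|\leq2T$ and $|x|\leq2(2T)^{m+2}$. So at each solution the
$g_j$, the $g_j'$ and their first partial derivatives are at most
$T^{O(m)}$ in absolute value. The values of $\Phi$ and of its derivative
are at most $T^{O(m^2)}$. Hence every conjugate of $J$ is at most
$T^{O(m^2)}$, and
\[
\log\Delta_k\ll nm^2\log T\ll m^5\log N.
\]
The relative discriminant of $F/k$ divides $4$, so
$\Delta_F\leq4^n\Delta_k^2$.
\end{proof}

\section{The sieving process}\label{sec:sie}

For $c\in\cC$ let $w(c)$ be the number of roots of unity in $F$. Replacing
$\varepsilon$ by its inverse if necessary, we can write
\[
\gamma(P_0)=\zeta\varepsilon^{u(c)},\qquad\zeta^{w(c)}=1,\quad u(c)\geq1 .
\]
By Lemma \ref{nonreal},
\begin{equation}\label{regformula}
R_{F/k}=(2+o(1))\,\frac{Nd\log T}{u(c)} .
\end{equation}
Together with \eqref{lehmer}, this gives
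\begin{equation}\label{ranges}
u(c)\leq N^2,\qquad 4\mid w(c),\qquad w(c)\leq W.
\end{equation}
In this section we show that $u(c)\leq2$ for almost all $c$.

Fix integers $u,w$ with $3\leq u\leq N^2$, $4\mid w$ and $4\leq w\leq W$.
Let $q\equiv1\pmod{uwN}$ be a prime, and choose a square root $\iota$ of
$-1$ in $\Z_q$. We evaluate $g_j$, $g_j'$ and $\gamma$ over $\Z_q$ and
$\F_q$ by sending $i$ to $\iota$. Note that $a\mapsto(a,\bar a)$ then
identifies $\Z[i]/q\Z[i]$ with $\F_q^2$.

\begin{defn}
Let $\Omega_q$ be the set of $c\in(\Z[i]/q\Z[i])^m$ for which there is a
solution $(t,x)\in\F_q^\times\times\F_q$ such that
\begin{enumerate}[{\rm (a)}]
\item the Jacobian determinant of $(G,H)$ at $(t,x)$ is not zero,
\item $\gamma(t,x)$ is not a $u$-th power in $\F_q^\times$,
\item $\gamma(t,x)$ has order greater than $W$ in $\F_q^\times$.
\end{enumerate}
\end{defn}

\begin{lem}\label{excluded}
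If $c\in\cC$ and $(u(c),w(c))=(u,w)$, then $c\bmod q\notin\Omega_q$.
\end{lem}

\begin{proof}
Take a solution over $\F_q$ satisfying (a). By Hensel's lemma it lifts to a
solution $P\in\Z_q^\times\times\Z_q$. By Proposition \ref{count} the field
$K=\Q(P,\iota)\subset\Q_q$ has degree at most $2n$. By Proposition
\ref{unit}, $\gamma(P)$ is a unit of $K$.

Suppose that $P$ is conjugate to $P_0$ over $\Q$. Since $i\notin k$, there
is an isomorphism $F\to K$ sending $P_0$ to $P$ and $i$ to $\iota$. So
$\gamma(P)$ is the product of a $w$-th root of unity and a $u$-th power in
$\Z_q^\times$. As $uw\mid q-1$, condition (b) fails.

Otherwise, by Proposition \ref{field}, every embedding $K\to\C$ sends $P$
to a real solution. Then all conjugates of $\gamma(P)$ have absolute value
$1$, so it is a root of unity by Kronecker's theorem. Its order is at most
$W$, and (c) fails.
\end{proof}

To estimate the size of $\Omega_q$ we fix $(t,x)$ and let $c$ vary. The
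equations then define a coset of a split torus, on which $\gamma$ is a
monomial.

\begin{lem}\label{density}
We have $\#\Omega_q\geq q^{2m}/(3n)$.
\end{lem}

\begin{proof}
Fix one of the at least $q(q-d-1)$ pairs $(t,x)\in\F_q^2$ with
$t\Phi(t)\neq0$. The map $c\mapsto(g_1,g_1',\dots,g_m,g_m')$ is a bijection
onto $\F_q^{2m}$. The pair $(t,x)$ is a solution if and only if
\[
g_mg_m'=t^{\kappa-1}\Phi(t)^{-1},\qquad
\prod_{j<m}g_jg_j'=t^{d-\kappa+1}\Phi(t).
\]
These equations define a coset $S'$ of the subgroup
$S\subset(\F_q^\times)^{2m}$ obtained by replacing both right sides by $1$.
It has $(q-1)^{2m-2}$ elements. We bound the proportion of $S'$ on which
each condition fails. Recall that $q>N$.

Since $v$ is primitive, there are integers $b_j$ with $\sum b_jv_j=1$. For
$s\in\F_q^\times$, the point with $g_j=s^{b_j}$ and $g_j'=s^{-b_j}$ lies in
$S$ and has $\gamma=s^2$. So on $S'$ the function $\gamma$ is uniformly
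distributed over a coset of a subgroup of $\F_q^\times$ containing the
squares. As $u\geq3$ and $u\mid q-1$, not every square is a $u$-th power.
Hence (b) fails on at most half of $S'$. At most $W^2$ elements of
$\F_q^\times$ have order at most $W$. Hence (c) fails on a proportion at
most $2W^2/(q-1)=o(1)$.

For (a), put $G_1=t^{-d}\prod_jg_jg_j'$ and
$H_1=t^{1-\kappa}\Phi(t)g_mg_m'$. Both equal $1$ at a solution. Consider
the derivations
\[
\partial=\frac{\partial}{\partial x},\qquad
D=t\frac{\partial}{\partial t}+(m+1)x\frac{\partial}{\partial x},
\]
which treat $c$ as a constant. Condition (a) says that
\[
J_1=DG_1\cdot\partial H_1-\partial G_1\cdot DH_1
\]
is not zero. We have $\partial g_j=\partial g_j'=1$ and
\[
Dg_j=(m+1)g_j+\beta_j,\qquad Dg_j'=(m+1)g_j'+\beta_j',
\]
where $\beta_j$ and $\beta_j'$ are $(m+1-j)t^j\pm(m+1)\iota/2$. Thus on
$S'$ the values $X=\partial H_1=1/g_m+1/g_m'$ and $Y=DH_1$ depend only on
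$g_m$ and $g_m'$, and
\[
J_1=\frac{\beta_1X-Y}{g_1}+\frac{\beta_1'X-Y}{g_1'}
+(\text{terms not involving }g_1,g_1').
\]
The product $g_mg_m'$ is fixed, so $X=0$ for at most two values of $g_m$.
If $X\neq0$, the two numerators are not both zero, because
$\beta_1-\beta_1'=(m+1)\iota\neq0$. Then $J_1$ vanishes at most twice as
$g_1$ runs through $\F_q^\times$ with $g_1g_1'$ and the other coordinates
fixed. So (a) fails on a proportion at most $4/(q-1)=o(1)$ of $S'$.

Summing over $(t,x)$, we find at least $(1/2-o(1))q^{2m}$ triples $(c,t,x)$
in which $(t,x)$ is a solution satisfying (a), (b) and (c). Each $c$ occurs
in at most $n$ of them. Indeed, after lifting $c$ to $\Z[i]^m$, these
solutions lift to distinct solutions over $\Q_q$, and Proposition
\ref{count} applies.
\end{proof}

\begin{thm}\label{index}
The proportion of $c\in\cC$ with $u(c)\geq3$ is $O(1/N)$.
\end{thm}

\begin{proof}
We use Tur\'an's second moment argument. Fix $(u,w)$ as above. Since
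$N\leq uwN\leq N^4$, property (L) gives a set $\mathcal Q$ of $N^5$ primes
$q\leq N^A$ with $q\equiv1\pmod{uwN}$. Put
\[
Z(c)=\#\{q\in\mathcal Q\mid c\bmod q\in\Omega_q\},\qquad
E=\sum_{q\in\mathcal Q}q^{-2m}\#\Omega_q .
\]
By Lemma \ref{density}, $E\geq N^5/(3n)\geq N^4$.

For $r\leq N^{2A}$, every residue class of $\Z[i]^m$ modulo $r$ contains a
proportion
\[
r^{-2m}\bigl(1+O(mr/B)\bigr)=r^{-2m}\bigl(1+O(N^{-8})\bigr)
\]
of $\cC$. We apply this to the primes in $\mathcal Q$ and to the products
of two distinct ones. By the Chinese remainder theorem, the mean of $Z$
over $\cC$ is $E(1+O(N^{-8}))$, and the mean of $Z^2$ is at most
$(E+E^2)(1+O(N^{-8}))$. So the mean of $(Z-E)^2$ is $O(E+N^{-8}E^2)$.
Hence the proportion of $c$ with $Z(c)=0$ is $O(N^{-4})$.

By Lemma \ref{excluded}, this bounds the proportion of $c$ with
$(u(c),w(c))=(u,w)$. By \eqref{ranges} there are at most $N^2W\leq N^3$
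pairs to consider.
\end{proof}

Together with \eqref{regformula} and Propositions \ref{field} and
\ref{disc}, this proves Theorem \ref{introfamily}.

\section{The main theorem}\label{sec:mai}

We now combine the bounds for the regulator and the discriminant.

\begin{thm}\label{maintheorem}
For every large $m$ there is a field $k$ of degree at most $n$, with
exactly one complex place and at least one real place, such that $F=k(i)$
has the following properties.
\begin{enumerate}[{\rm (1)}]
\item We have $\log\Delta_F\ll(\log N)^6$ and $R_{F/k}\geq N$.
\item If $\eta\in\co_F^\times$ and no positive power of $\eta$ lies in $k$,
then $\hgt(\eta)\geq N/2$.
\item Every set which generates a subgroup of finite index in
$\co_F^\times$ contains such a unit $\eta$.
\end{enumerate}
Here $N\geq2^m$, and $N/2\geq\exp(c_0(\log\Delta_F)^{1/6})$ with an
absolute constant $c_0>0$.
\end{thm}

\begin{proof}
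By Theorem \ref{index} we can choose $c\in\cC$ with $u(c)\leq2$. Since
$m\ll\log N$, Proposition \ref{disc} gives the bound for $\Delta_F$, and
hence the last assertion. By \eqref{regformula},
\[
R_{F/k}\geq(1+o(1))Nd\log T\geq N.
\]

Let $\tau$ be the non-trivial automorphism of $F/k$, and let $\eta$ be as
in (2). Then $\eta/\eta^\tau$ is an element of infinite order of
$U_{F/k}$. By \eqref{regheight},
\[
2\hgt(\eta)\geq\hgt(\eta/\eta^\tau)\geq\hgt(\varepsilon)
\geq\frac{R_{F/k}}{2n}\geq(1+o(1))\frac{N\log T}{4m}\geq N,
\]
because $\log T\geq10m\log2$. This proves (2). Finally, (3) holds because
the rank of $\co_F^\times$ exceeds that of $\co_k^\times$.
\end{proof}

As $N\to\infty$, properties (2) and (3) show that infinitely many distinct
fields $F$ occur. So Theorem \ref{introtheorem} follows.

\begin{cor}\label{length}
For every large $m$ there is a monic irreducible polynomial over $\Z$,
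whose coefficients have at most $m^9$ binary digits in total, with the
following property. If $\theta$ is a root, then every system of fundamental
units of $\Q(\theta)$ contains a unit whose rational coordinates on the
basis $1,\theta,\theta^2,\dots$ have $\gg2^m$ digits in total.
\end{cor}

\begin{proof}
Let $F$ be the field in the last proof. There are fewer than $2n^2$ pairs
of embeddings of $F$. So there are integers $0\leq a,b\leq2n^2$ such that
the algebraic integer $\theta=t_0+2ax_0+bi$ generates $F$. Its conjugates
are at most $T^{O(m)}$ in absolute value, and $\log T\ll m\log m$ by
Proposition \ref{Nlarge}. Hence its minimal polynomial has
$O(n^2m\log T)=O(m^8\log m)$ digits. If $\eta=\sum_{s<[F:\Q]}r_s\theta^s$
with $r_s\in\Q$, then
\[
\hgt(\eta)\leq\sum_s\hgt(r_s)+4n^2\hgt(\theta)+\log(2n)
\leq\sum_s\hgt(r_s)+m^9 .
\]
Now apply Theorem \ref{maintheorem} (2) and (3).
\end{proof}

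\begin{rem}\label{limits}
We have not optimized the exponent $1/6$. The construction uses fields of
growing degree, so it gives no information on real quadratic fields. The
regulators obtained are also too small to give a power saving in the
Brauer--Siegel bound for the class number. The expected behavior of real
quadratic fields suggests the following statement, which we have not been
able to prove.
\end{rem}

\begin{conj}
There is $\delta>0$ such that $R_{F/k}\geq\Delta_F^{\delta}$ for infinitely
many of the extensions $F=k(i)$ considered in Section \ref{sec:int}.
\end{conj}

\begin{thebibliography}{99}

\bibitem{abc}
N. C. Ankeny, R. Brauer and S. Chowla,
\emph{A note on the class-numbers of algebraic number fields},
Amer. J. Math. \textbf{78} (1956), 51--61.

\bibitem{azic}
T. Azuhata and H. Ichimura,
\emph{On the divisibility problem of the class numbers of algebraic number
fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{30} (1984),
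579--585.

\bibitem{dats}
B. Datskovsky,
\emph{A mean-value theorem for class numbers of quadratic extensions},
Contemp. Math. \textbf{143} (1993), 179--242.

\bibitem{diao}
Y. Diao,
\emph{On the average of class numbers of indefinite binary quadratic
forms}, arXiv:2610.28001.

\bibitem{dobr}
E. Dobrowolski,
\emph{On a question of Lehmer and the number of irreducible factors of a
polynomial}, Acta Arith. \textbf{34} (1979), 391--401.

\bibitem{farhi}
B. Farhi,
\emph{Nontrivial lower bounds for the least common multiple of some finite
sequences of integers}, J. Number Theory \textbf{125} (2007), 393--411.

\bibitem{iwko}
H. Iwaniec and E. Kowalski,
\emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{kunz}
E. Kunz, \emph{K\"ahler differentials}, Vieweg, 1986.

\bibitem{lena}
H. W. Lenstra, Jr.,
\emph{Algorithms in algebraic number theory},
Bull. Amer. Math. Soc. \textbf{26} (1992), 211--244.

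\bibitem{lenb}
H. W. Lenstra, Jr.,
\emph{Solving the Pell equation},
Notices Amer. Math. Soc. \textbf{49} (2002), 182--192.

\bibitem{lepr}
F. Lepr\'evost,
\emph{Torsion sur des familles de courbes de genre $g$},
Manuscripta Math. \textbf{75} (1992), 303--326.

\bibitem{siegel}
C. L. Siegel,
\emph{Absch\"atzung von Einheiten},
Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1969), 71--86.

\bibitem{tani}
T. Taniguchi,
\emph{A mean value theorem for the square of class number times regulator
of quadratic extensions}, Ann. Inst. Fourier \textbf{58} (2008), 625--670.

\bibitem{yama}
Y. Yamamoto,
\emph{Real quadratic number fields with large fundamental units},
Osaka J. Math. \textbf{8} (1971), 261--270.

\end{thebibliography}

\end{document}
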